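\documentclass[11pt]{amsart}
\usepackage[top=4.2cm, bottom=4cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\ppi}{\boldsymbol{\pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Closed $BV$-extension sets are $W^{1,1}$-extension sets]{A short proof that closed Euclidean $BV$-extension sets are $W^{1,1}$-extension sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
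Caputo, Koivu, Lu\v{c}i\'c and Rajala proved that a compact planar $BV$-extension set whose complement has finitely many components is a $W^{1,1}$-extension set. We give a short proof of this theorem based on cut-off functions and mollification. The proof makes no use of the topology of the plane, and it applies to every closed $BV$-extension set in $\R^n$, $n\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of $BV$-extension domains goes back to Burago and Maz'ya \cite{BM}. Every $W^{1,1}$-extension domain in $\R^n$ is a $BV$-extension domain \cite{KMS}, while the slit disc shows that the converse is false. Garc\'ia-Bravo and Rajala \cite{GR22} identified the missing condition for bounded domains: it must be possible to choose the $BV$-extension with no variation on the boundary. Their result was carried over to open subsets of metric measure spaces in \cite{CKR}.

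Closed extension sets arise naturally from perimeter minimization \cite{KLR}, and a slit disappears when one takes the closure. This led Caputo, Koivu, Lu\v{c}i\'c and Rajala to the following question, which is the Euclidean part of \cite[Question 1.3]{CKLR}.

\begin{question}\label{q:main}
Does the $BV$-extension property of a closed set $E\subset\R^n$, $n\ge2$, imply its $W^{1,1}$-extension property?
\end{question}

Their main theorem \cite[Theorem 1.4]{CKLR} gives a positive answer when $n=2$, the set $E$ is compact, and $\R^2\setminus E$ has finitely many components. The question is recorded as open, even in the plane, in the recent paper \cite{GR26}, where the $W^{1,1}$-extension property is established for fat Sierpi\'nski carpets supporting a weak $(1,1)$-Poincar\'e inequality.

We give a simpler proof of the theorem of \cite{CKLR}. None of the three additional assumptions plays a role in it, so we state the result without them. The definitions, recalled in Section \ref{sec:prelim}, are those of \cite{CKLR}.

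\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $E\subset\R^n$ be a closed $BV$-extension set with constant $K$. Then for every $u\in BV(E)$ with $|Du|_E\ll\Ln$ there is $v\in W^{1,1}(\R^n)$ such that
\[
v=u\ \text{ a.e.\ on }E\qquad\text{and}\qquad \|v\|_{W^{1,1}(\R^n)}\le C(n,K)\,\|u\|_{BV(E)}.
\]
In particular, $E$ is a $W^{1,1}$-extension set.
\end{theorem}

\subsection*{Strategy of the proof}

The proof in \cite{CKLR}, which builds on \cite{GR22}, repairs a $BV$-extension of $u$ one level set at a time. The boundary of a level set is decomposed into Jordan curves, and these are pushed into the components of $\R^2\setminus E$. This requires a local quasiconvexity theorem for the components and a bound on how their boundaries meet. The level sets are then reassembled into a function, which finally has to be smoothed.

We instead repair the extension only for a Lipschitz function $f$. Such a function is already defined outside $E$, and its Sobolev norm on a thin neighbourhood of $E$ is almost its norm on $E$. So we keep $f$ near $E$, and we use a mollified $BV$-extension of $f|_E$ further away. The cost of the transition is controlled by the measure density of $E$. This is done in Section \ref{sec:lip}. In Section \ref{sec:general} a second cut-off argument shows that $u$ is a sum of a geometrically convergent series of such functions, and we extend the series term by term.

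The individual devices are classical. Measure density is due to Haj\l asz, Koskela and Tuominen \cite{HKT} for Sobolev extension domains. Its $BV$ versions are \cite[Proposition 2.3]{GR22} and \cite[Proposition 4.2]{CKLR}. We prove it here by the differential inequality familiar from density estimates for perimeter minimizers \cite{Maggi}. The first cut-off is modelled on the usual proof that functions with zero trace belong to $W^{1,1}_0$, and the second on the joining of approximating sequences in \cite{Mir}. The summation is the one in the proof of the open mapping theorem. For Lipschitz approximation in general metric measure spaces see \cite{EB,AILP}. Neither these approximation theorems nor any result of \cite{CKLR} is used in the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Notation}
Throughout, $n\ge2$ and $E\subset\R^n$ is closed. We write $|A|=\Ln(A)$, and $B(A,r)$ is the open $r$-neighbourhood of a set $A$. We fix a sequence $(\rho_k)$ of standard even mollifiers. We put $\mathcal D:=\Liploc(\R^n)\cap W^{1,1}(\R^n)$, and for $f\in\mathcal D$ and a Borel set $A$ we abbreviate
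\[
\|f\|_A:=\int_A\big(|f|+|\nabla f|\big)\dd x .
\]

For $w\in BV(\R^n)$, let $Dw=\nabla w\,\Ln+D^sw$ be the Lebesgue decomposition of the derivative. We recall from \cite[Chapter 3]{AFP} that $\|\rho_k*w\|_{W^{1,1}(\R^n)}\le\|w\|_{BV(\R^n)}$, that the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\|w\|_{L^{n/(n-1)}(\R^n)}\le |Dw|(\R^n)
\end{equation}
holds, and that for open $A\subset\R^n$ and $|z|<s$ we have
\begin{equation}\label{eq:translation}
\int_A|w(x+z)-w(x)|\dd x\le s\,|Dw|(B(A,s)).
\end{equation}

\smallskip
\paragraph{\bf Function spaces on $E$}
The total variation on $E$ is that of the metric measure space $(\R^n,|\cdot|,\Ln|_E)$, in the sense of \cite{Mir}. Since the slope of a locally Lipschitz function is a.e.\ the norm of its gradient, the definition reads as follows.

\begin{definition}\label{def:BV}
For $u\in L^1(E)$ and an open set $U\subset\R^n$, let
\[
|Du|_E(U):=\inf\Big\{\liminf_{k\to\infty}\int_{E\cap U}|\nabla u_k|\dd x\;:\;u_k\in\Liploc(U),\ u_k\to u\text{ in }L^1_{\rm loc}(E\cap U)\Big\}.
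\]
For a Borel set $A$, let $|Du|_E(A)$ be the infimum of $|Du|_E(U)$ over open sets $U\supset A$. The space $BV(E)$ consists of those $u$ for which $\|u\|_{BV(E)}:=\|u\|_{L^1(E)}+|Du|_E(E)$ is finite.
\end{definition}

For $u\in BV(E)$, the set function $|Du|_E$ is a Borel measure \cite[Theorem 3.4]{Mir}. It vanishes on the open set $\R^n\setminus E$. For $E=\R^n$ one recovers the classical space and norm. Testing the definition with a constant sequence gives
\begin{equation}\label{eq:lipBV}
\|f\|_{BV(E)}\le\|f\|_E\qquad\text{for all }f\in\mathcal D.
\end{equation}

An $\infty$-test plan on $E$ is a probability measure $\ppi$ on $C([0,1],E)$ which is concentrated on curves with uniformly bounded Lipschitz constants, and whose images under the evaluations $\gamma\mapsto\gamma_t$ are all bounded by a fixed multiple of $\Ln|_E$.

\begin{definition}\label{def:W11}
A function $u\in L^1(E)$ belongs to $W^{1,1}(E)$ if there is a nonnegative $G\in L^1(E)$ such that, for every $\infty$-test plan $\ppi$ on $E$,
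\[
|u(\gamma_1)-u(\gamma_0)|\le\int_0^1G(\gamma_t)|\dot\gamma_t|\dd t\qquad\text{for $\ppi$-a.e.\ }\gamma.
\]
The a.e.\ smallest such $G$ is denoted by $|Du|_{1,E}$, and $\|u\|_{W^{1,1}(E)}:=\|u\|_{L^1(E)}+\||Du|_{1,E}\|_{L^1(E)}$.
\end{definition}

For $E=\R^n$ this is again the classical space, with $|Du|_{1,\R^n}=|\nabla u|$. The only other fact we need about Definition \ref{def:W11} is the standard inclusion of $W^{1,1}$ in $BV$:
\begin{equation}\label{eq:inclusion}
u\in W^{1,1}(E)\quad\Longrightarrow\quad u\in BV(E)\ \text{ and }\ |Du|_E\le|Du|_{1,E}\,\Ln|_E .
\end{equation}
This holds in every complete separable metric measure space, by \cite[Theorem 1.1]{ADM}; see \cite[Section 2.2]{CKR}. (As $E$ is closed, the spaces $(E,|\cdot|,\Ln|_E)$ and $(\R^n,|\cdot|,\Ln|_E)$ have the same test plans.)

\begin{definition}
The set $E$ is a \emph{$BV$-extension set with constant $K\ge1$} if there is a map $T\colon BV(E)\to BV(\R^n)$, possibly nonlinear, such that every $u\in BV(E)$ satisfies $Tu=u$ a.e.\ on $E$ and $\|Tu\|_{BV(\R^n)}\le K\|u\|_{BV(E)}$. Replacing $BV$ by $W^{1,1}$ defines \emph{$W^{1,1}$-extension sets}.
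\end{definition}

From now on $E$ is a closed $BV$-extension set, $T$ and $K$ are as above, and $C$ denotes constants depending only on $n$ and $K$.

\section{Extension of Lipschitz functions}\label{sec:lip}

\subsection{Measure density}
Let $F$ be the support of the measure $\Ln|_E$. Thus $F$ is a closed subset of $E$ and $|E\setminus F|=0$.

\begin{lemma}\label{lem:density}
There is $c=c(n,K)>0$ such that $|E\cap B(x,r)|\ge c\,r^n$ for all $x\in F$ and $0<r\le1$.
\end{lemma}

\begin{proof}
The function $m(r):=|E\cap B(x,r)|$ is positive and locally Lipschitz on $(0,\infty)$. For $r,t>0$, let $f$ be equal to $1$ on $B(x,r)$, equal to $0$ outside $B(x,r+t)$, and affine in the distance to $x$ in between. Since $Tf=1$ a.e.\ on $E\cap B(x,r)$, the inequalities \eqref{eq:sobolev} and \eqref{eq:lipBV} give
\[
m(r)^{1-1/n}\le\|Tf\|_{L^{n/(n-1)}(\R^n)}\le K\|f\|_E\le K\Big(m(r+t)+\frac{m(r+t)-m(r)}{t}\Big).
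\]
Letting $t\to0$, we get $m^{1-1/n}\le K(m+m')$ almost everywhere. Therefore
\[
\big(e^{r/n}m^{1/n}\big)'=\frac1n\,e^{r/n}\,m^{1/n-1}(m+m')\ge\frac1{nK}\qquad\text{for a.e.\ }r>0,
\]
and integration yields $m(r)\ge e^{-r}(nK)^{-n}r^n$.
\end{proof}

\begin{lemma}\label{lem:collar}
If $h\in BV(\R^n)$ vanishes a.e.\ on $E$ and $0<r\le1$, then
\[
\int_{B(F,r)}|h|\dd x\le Cr\,|Dh|(B(F,3r)).
\]
\end{lemma}

\begin{proof}
For $x\in B(F,r)$, the ball $B(x,2r)$ contains a ball of radius $r$ centred on $F$. By Lemma \ref{lem:density}, $h$ vanishes on a subset of $B(x,2r)$ of measure at least $cr^n$. Hence
\[
cr^n|h(x)|\le\int_{B(0,2r)}|h(x+z)-h(x)|\dd z .
\]
Integrate over $x\in B(F,r)$, and apply Fubini's theorem and \eqref{eq:translation} with $s=2r$.
\end{proof}

\subsection{Cutting off near the set}

\begin{proposition}\label{prop:lip}
For every $f\in\mathcal D$ there is $v\in W^{1,1}(\R^n)$ with $v=f$ a.e.\ on $E$ and $\|v\|_{W^{1,1}(\R^n)}\le C\|f\|_E$.
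\end{proposition}

\begin{proof}
Put $N:=\|f\|_E$. If $N=0$ we take $v=0$, so assume $N>0$. By \eqref{eq:lipBV}, the function $w:=T(f|_E)$ satisfies $\|w\|_{BV(\R^n)}\le KN$. Since $F$ is closed, the sets $B(F,3r)$ decrease to $F$ as $r\to0$. We can therefore fix $r\in(0,1]$ with
\[
\|f\|_{B(F,3r)}\le2N .
\]
Lemma \ref{lem:collar}, applied to $h=f-w$, gives
\[
\int_{B(F,r)}|f-w|\dd x\le Cr\,(2N+KN).
\]
Let $g:=\rho_k*w$, with $k$ so large that $\|g-w\|_{L^1(\R^n)}\le rN$. Then
\[
\|g\|_{W^{1,1}(\R^n)}\le KN\qquad\text{and}\qquad\frac1r\int_{B(F,r)}|f-g|\dd x\le CN .
\]
Now set $\eta:=\max\{0,1-\operatorname{dist}(\cdot,F)/r\}$ and
\[
v:=\eta f+(1-\eta)g\in W^{1,1}(\R^n).
\]
We have $v=f$ on $F$, hence a.e.\ on $E$. Moreover, $\nabla v=\eta\nabla f+(1-\eta)\nabla g+(f-g)\nabla\eta$, so
\[
\|v\|_{W^{1,1}(\R^n)}\le\|f\|_{B(F,r)}+\|g\|_{W^{1,1}(\R^n)}+\frac1r\int_{B(F,r)}|f-g|\dd x\le CN.\qedhere
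\]
\end{proof}

\section{Extension of Sobolev functions}\label{sec:general}

\subsection{Approximation on the set}
Mollifications of a $BV$-extension $w$ of $u$ approximate $u$ well, except near the null set carrying $D^sw$. Near that set $u$ has little variation, so there we use the approximations provided by Definition \ref{def:BV}.

\begin{proposition}\label{prop:approx}
Let $u\in BV(E)$ satisfy $|Du|_E\ll\Ln$, and let $w\in BV(\R^n)$ be equal to $u$ a.e.\ on $E$. Then
\[
\inf_{f\in\mathcal D}\int_E\big(|f-w|+|\nabla f-\nabla w|\big)\dd x=0 .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. Since $D^sw$ is singular, there is a compact set $S$ with $|S|=0$ and $|D^sw|(\R^n\setminus S)<\varepsilon$. By assumption $|Du|_E(S)=0$, so $S$ has an open neighbourhood $U$ with
\[
|Du|_E(U)<\varepsilon\qquad\text{and}\qquad\int_U|\nabla w|\dd x<\varepsilon .
\]
By Definition \ref{def:BV}, there are $u_k\in\Liploc(U)$ with $u_k\to u$ in $L^1_{\rm loc}(E\cap U)$ and $\int_{E\cap U}|\nabla u_k|\dd x<\varepsilon$ for all $k$. Choose $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $S$, and set
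\[
w_k:=\rho_k*w,\qquad f_k:=\eta u_k+(1-\eta)w_k\in\mathcal D.
\]
Both $u_k$ and $w_k$ converge to $w$ in $L^1(E\cap\operatorname{spt}\eta)$, and $w_k\to w$ in $L^1(\R^n)$. Hence $f_k\to w$ in $L^1(E)$. For the gradients we have
\[
\nabla f_k-\nabla w=(u_k-w_k)\nabla\eta+(1-\eta)(\rho_k*\nabla w-\nabla w)+\eta(\nabla u_k-\nabla w)+(1-\eta)(\rho_k*D^sw).
\]
The first two terms tend to zero in $L^1(E)$. The third has $L^1(E)$-norm at most $2\varepsilon$. The $L^1$-norm of the fourth is at most
\[
\int_{\R^n}\rho_k*(1-\eta)\dd|D^sw|\ \xrightarrow{k\to\infty}\ \int_{\R^n}(1-\eta)\dd|D^sw|\le|D^sw|(\R^n\setminus S)<\varepsilon .
\]
Thus $\limsup_k\|\nabla f_k-\nabla w\|_{L^1(E)}\le3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Summing the extensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w:=Tu$ and $M:=\|w\|_{BV(\R^n)}\le K\|u\|_{BV(E)}$. We may assume $M>0$. Put $f_0:=0$, and use Proposition \ref{prop:approx} to choose $f_1,f_2,\dots\in\mathcal D$ so that
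\[
\int_E\big(|f_k-w|+|\nabla f_k-\nabla w|\big)\dd x\le2^{-k}M\qquad\text{for all }k\ge0 .
\]
(For $k=0$ this holds by the definition of $M$.) Then $\|f_k-f_{k-1}\|_E\le3\cdot2^{-k}M$ for $k\ge1$. Proposition \ref{prop:lip} provides $v_k\in W^{1,1}(\R^n)$ with
\[
v_k=f_k-f_{k-1}\ \text{ a.e.\ on }E\qquad\text{and}\qquad\|v_k\|_{W^{1,1}(\R^n)}\le C2^{-k}M .
\]
The series $v:=\sum_{k\ge1}v_k$ converges in $W^{1,1}(\R^n)$, and $\|v\|_{W^{1,1}(\R^n)}\le CM\le CK\|u\|_{BV(E)}$. Its $k$th partial sum equals $f_k$ a.e.\ on $E$, and $f_k\to u$ in $L^1(E)$. Hence $v=u$ a.e.\ on $E$, which proves the first assertion.

By \eqref{eq:inclusion}, every $u\in W^{1,1}(E)$ satisfies $|Du|_E\ll\Ln$ and $\|u\|_{BV(E)}\le\|u\|_{W^{1,1}(E)}$. So the first assertion applies to it, and $E$ is a $W^{1,1}$-extension set.
\end{proof}

\begin{remark}
Let $W^{1,1}_w(E):=\{u\in BV(E):|Du|_E\ll\Ln\}$, with the norm of $BV(E)$. Theorem \ref{thm:main} shows that a closed $BV$-extension set is also a $W^{1,1}_w$-extension set. The converse implications are in \cite[Proposition 3.4]{CKLR}. Hence the $BV$-, $W^{1,1}$- and $W^{1,1}_w$-extension properties are equivalent for closed subsets of $\R^n$. This answers \cite[Question 3.11]{CKLR} in Euclidean spaces.
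\end{remark}

\begin{remark}
The two known obstructions are visible in the proof. For the slit disc $E$, which is not closed, the measure $|Du|_E$ may charge the slit even though its restriction to $E$ is absolutely continuous. In that case the equality $|Du|_E(S)=0$ in the proof of Proposition \ref{prop:approx} fails. For the closed set in the weighted strip of \cite[Example 3.7]{CKLR}, measure density fails at the origin.
\end{remark}

\end{document}
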